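\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\sn}{{\mathbb S^{n-1}}}
\newcommand{\hh}{{\mathcal H^{n-1}}}
\newcommand{\Ln}{{\mathcal L^n}}
\newcommand{\bu}{{\bf u}}
\newcommand{\E}{\mathcal E}
\newcommand{\qed}{\hfill$\square$\par\medbreak}

\title{A short proof of the Cianchi--Maz'ya estimate\\
for the symmetric gradient in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cianchi and Maz'ya proved that a vector field on any open set in $\rn$ is
bounded pointwise by the Riesz potential of its symmetric gradient plus a
spherical mean of its visible boundary values. We give a proof that needs only
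an interior mollification, the fundamental theorem of calculus and Fatou's
lemma. A second averaging argument, over a level set of the field, gives their
rearrangement estimate without interpolation theory. Their reduction principle,
and their Sobolev inequality with a constant independent of the domain, follow.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\noindent{\it Mathematics Subject Classifications:} 46E35, 46E30.\par
\noindent{\it Key words and phrases:} symmetric gradient, arbitrary open sets,
Riesz potentials, rearrangements, Sobolev inequalities.}}

\section{Introduction}

In plasticity and in the mechanics of viscous fluids, the energy of a
displacement or velocity field $\bu:\Omega\to\rn$ controls the symmetric gradient
$$\E\bu=\tfrac12\big(\nabla\bu+(\nabla\bu)^T\big)$$
rather than the whole distributional gradient \cite{FS,Te}. Throughout, $\Omega$
is an open subset of $\rn$ and $n\ge2$. Given a Banach function space
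$X(\Omega)$, one is thus led to the space $E^1X(\Omega)$ of all
$\bu\in L^1_{\rm loc}(\Omega)$ with $|\E\bu|\in X(\Omega)$. It is denoted by
$E^{1,p}(\Omega)$ when $X=L^p$.

On regular domains, and for $1<p<\infty$, Korn's inequality reduces the study of
$E^{1,p}(\Omega)$ to that of ordinary Sobolev spaces. This reduction breaks down
on rough domains, and on every domain if $p=1$ \cite{Or}. Representation formulas
such as those of \cite{Sm} are an alternative, but require either a condition on
the domain or zero boundary values. Embeddings for general
rearrangement-invariant norms, under hypotheses of the same kind, are obtained
in \cite{BC}.

Cianchi and Maz'ya \cite{CM2} removed all hypotheses on $\Omega$ at the price of
a boundary term. Their inequalities read
\begin{equation}\label{basic}
\|\bu\|_{Y(\Omega,\mu)}\le C\big(\|\E\bu\|_{X(\Omega)}+\|\bu\|_{Z(\partial\Omega)}\big),
\end{equation}
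where $\mu$ is a Frostman measure and $\partial\Omega$ carries the Hausdorff
measure $\hh$. For the full gradient, such inequalities originate in \cite{Ma}
and are developed in \cite{CM1}. The main theorem of \cite{CM2}, on which all its
other results depend, is the pointwise estimate \cite[Theorem 2.1]{CM2}. It is
restated in \cite[Theorem 5.2]{CM3}, and a localized estimate for fields
vanishing on the boundary of a Lipschitz domain appears in \cite{KR}. We know of
no proof for arbitrary open sets other than the original one.

That proof has two parts. First, $\bu\cdot\vartheta$ is shown to be absolutely
continuous along almost every ray, of direction $\vartheta$, from a given point.
This uses an exhaustion by smooth star-shaped sets, an extension theorem and a
density theorem for $E^{1,1}$. Next, $|\bu|$ is recovered from $n$ such
components by an argument credited there to Campanato. This involves an explicit
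family of bases, a uniform lower bound for the eigenvalues of the associated
quadratic forms, and $n$ coordinate charts on the sphere.

Our purpose is to show that both parts can be dispensed with. We keep from
\cite{CM2} the idea of integrating $\bu\cdot\vartheta$ along a ray. We apply it
only to mollifications of $\bu$, and retain only an inequality with a lower
limit. This inequality holds in \emph{every} direction, so the regularity of
$\bu$ on rays never has to be discussed. Integrating it over the whole sphere
produces $|\bu|$ by rotational invariance, and Fatou's lemma handles the lower
limit. The proof is in Section \ref{point}.

To pass to \eqref{basic}, \cite{CM2} invokes Lemmas 7.5 and 7.6 of \cite{CM1},
which rest on endpoint bounds and interpolation. In Section \ref{rearr} we
replace both by one integration over a level set of $|\bu|$.
Section \ref{sob} completes the proof of the basic Sobolev inequality. No result
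of \cite{CM1,CM2} is assumed.

The theorems below are due to Cianchi and Maz'ya, and the tools are classical.
Only their arrangement into a shorter proof is claimed here. Averaging over
directions is familiar from Bourgain--Brezis--Mironescu formulas; see \cite{AB}
for the symmetric gradient. The bound for a mollified Riesz kernel is standard in
potential theory. The comparison in Lemma \ref{proj} goes back to \cite{CM1}.
Integrating a potential over a level set is a usual route to weak type trace
inequalities such as those of \cite{Ad}, and the truncation in
Section \ref{rearr} is the one that computes the $K$-functional of
$(L^1,L^\infty)$ \cite{BS}. For Lebesgue measure, the interior terms in
\eqref{re} are those of O'Neil's inequality \cite{ON}.

\section{A pointwise bound}\label{point}

Let $C_b(\overline\Omega)$ be the space of continuous fields on
$\overline\Omega$ with bounded support. For $x\in\Omega$ and $\vartheta\in\sn$, put
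$$\mathfrak b(x,\vartheta)=\inf\{t>0:\ x+t\vartheta\notin\Omega\}\in(0,\infty].$$
Since $\Omega$ is open, $\mathfrak b$ is lower semicontinuous, and so Borel
measurable. When $\mathfrak b(x,\vartheta)<\infty$, the ray first meets
$\partial\Omega$ at
$$\zeta(x,\vartheta)=x+\mathfrak b(x,\vartheta)\vartheta .$$
For any function $g$ on $\partial\Omega$, we read $g(\zeta(x,\vartheta))$ as $0$
when $\mathfrak b(x,\vartheta)=\infty$. Matrices carry the Euclidean norm,
$B_r(x)$ is the open ball with center $x$ and radius $r$, and
$$K(z)=|z|^{1-n}\qquad\text{for $z\in\rn$.}$$

\begin{theorem}\label{main}{\bf [Pointwise bound]}
There is a constant $C=C(n)$ with the following property. If $\Omega\subset\rn$
is open and $\bu\in E^{1,1}(\Omega)\cap C_b(\overline\Omega)$, then, at every
$x\in\Omega$,
\begin{equation}\label{pw}
|\bu(x)|\le C\int_{\sn}|\bu(\zeta(x,\vartheta))|\,d\hh(\vartheta)
+C\int_\Omega\frac{|\E\bu(y)|}{|x-y|^{n-1}}\,dy .
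\end{equation}
\end{theorem}

\noindent{\bf Proof}. Set $f=|\E\bu|$ in $\Omega$ and $f=0$ elsewhere. Fix a
nonnegative $\rho\in C_0^\infty(B_1(0))$ with integral $1$, and let
$\rho_k(z)=k^n\rho(kz)$. Near any compact subset of $\Omega$, for large $k$, the
field $\bu_k=\rho_k*\bu$ is defined and smooth, and
$|\E\bu_k|=|\rho_k*\E\bu|\le\rho_k*f$.

Let $\vartheta\in\sn$ and $0<\ell<\mathfrak b(x,\vartheta)$. The segment from $x$
to $x+\ell\vartheta$ is a compact subset of $\Omega$. Along it, the derivative of
$t\mapsto\bu_k(x+t\vartheta)\cdot\vartheta$ is
$\nabla\bu_k\,\vartheta\cdot\vartheta=\E\bu_k\,\vartheta\cdot\vartheta$. Hence,
for large $k$,
$$|\bu_k(x)\cdot\vartheta|\le|\bu_k(x+\ell\vartheta)\cdot\vartheta|
+\int_0^\infty(\rho_k*f)(x+t\vartheta)\,dt .$$
Let $k\to\infty$, and then $\ell\to\mathfrak b(x,\vartheta)$. As $\bu$ is
continuous in $\overline\Omega$ and has bounded support, we get
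\begin{equation}\label{ray}
|\bu(x)\cdot\vartheta|\le|\bu(\zeta(x,\vartheta))\cdot\vartheta|
+\liminf_{k\to\infty}\int_0^\infty(\rho_k*f)(x+t\vartheta)\,dt .
\end{equation}
Now integrate over $\vartheta\in\sn$. By rotational invariance, the left-hand
side gives $\kappa_n|\bu(x)|$, where
$\kappa_n=\int_{\sn}|\vartheta_1|\,d\hh(\vartheta)>0$. Fatou's lemma and polar
coordinates about $x$ yield
\begin{equation}\label{avg}
\kappa_n|\bu(x)|\le\int_{\sn}|\bu(\zeta(x,\vartheta))\cdot\vartheta|\,d\hh(\vartheta)
+\liminf_{k\to\infty}\,(K*\rho_k*f)(x).
\end{equation}
Finally, $K*\rho$ is bounded, and $(K*\rho)(z)\le2^{n-1}K(z)$ if $|z|\ge2$. Thus
$K*\rho\le CK$ in $\rn$, and by scaling
\begin{equation}\label{kernel}
(K*\rho_k)(z)=k^{n-1}(K*\rho)(kz)\le CK(z)\qquad\text{for every $k$.}
\end{equation}
The last term in \eqref{avg} is therefore at most $C(K*f)(x)$, which proves
\eqref{pw}. \qed

\begin{remark}
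{\rm The proof also supplies an explicit constant. If $(K*f)(x)<\infty$, then
\eqref{kernel} and dominated convergence show that the lower limit in
\eqref{avg} equals $(K*f)(x)$. So one can take $C=1/\kappa_n$ in \eqref{pw}, and
only the component $\bu(\zeta(x,\vartheta))\cdot\vartheta$ of the boundary values
is needed. Moreover, the last integral in \eqref{pw} can be restricted to the
open set $\Omega_x=\{x+t\vartheta:\ \vartheta\in\sn,\ 0\le t<\mathfrak b(x,\vartheta)\}$
of points visible from $x$. Indeed, replacing $\Omega$ with $\Omega_x$ does not
change $\zeta(x,\cdot)$.}
\end{remark}

\section{A rearrangement bound and the resulting reduction principle}\label{rearr}

From now on, $\mu$ is a Borel measure in $\Omega$ such that, for some
$\alpha\in(n-1,n]$ and $C_\mu>0$,
\begin{equation}\label{measure}
\mu(B_r(x)\cap\Omega)\le C_\mu r^\alpha\qquad\text{for $x\in\Omega$ and $r>0$.}
\end{equation}
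We extend $\mu$ by zero to $\rn$. A ball $B_r(y)$ that contains a point
$x\in\Omega$ lies in $B_{2r}(x)$, so $\mu(B_r(y))\le2^\alpha C_\mu r^\alpha$ for
all $y\in\rn$.

The decreasing rearrangement of a function $\phi$ with respect to a measure
$\nu$ is
$$\phi^*_\nu(s)=\inf\{t\ge0:\ \nu(\{|\phi|>t\})\le s\}.$$
For $t\ge0$, one has $\phi_\nu^*(s)>t$ if and only if $\nu(\{|\phi|>t\})>s$. In
particular, $\phi_\nu^*$ and $|\phi|$ are equimeasurable. We shall also use the
Hardy--Littlewood inequality
$\int_{\rn}|\phi\psi|\,dy\le\int_0^\infty\phi_{\Ln}^*\psi_{\Ln}^*\,dr$
\cite[Chapter 2, Theorem 2.2]{BS}, where $\Ln$ is Lebesgue measure. Given $\bu$,
we abbreviate
$$f=|\E\bu|\chi_\Omega,\qquad g=|\bu|\big|_{\partial\Omega},\qquad
f^*=f^*_{\Ln},\qquad g^*=g^*_{\hh}.$$
The next statement is \cite[Theorem 3.1]{CM2}, with the dilation constant that
appears there on the left-hand side equal to $1$.

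\begin{theorem}\label{rearrthm}{\bf [Rearrangement bound]}
Let $\Omega\subset\rn$ be open and let $\mu$ satisfy \eqref{measure}. For all
$\bu\in E^{1,1}(\Omega)\cap C_b(\overline\Omega)$ and $s>0$,
\begin{align}\label{re}
|\bu|^*_\mu(s)\le C\bigg[&s^{-\frac{n-1}\alpha}\int_0^{s^{\frac n\alpha}}f^*(r)\,dr
+\int_{s^{\frac n\alpha}}^\infty r^{-\frac{n-1}n}f^*(r)\,dr\\ \nonumber
&+s^{-\frac{n-1}\alpha}\int_0^{s^{\frac{n-1}\alpha}}g^*(r)\,dr\bigg],
\end{align}
with $C=C(n,\alpha,C_\mu)$.
\end{theorem}

We need two elementary facts about the kernel $K$.

\begin{lemma}\label{mass}
Let $\beta>n-1$, and let $\nu$ be a Borel measure in $\rn$ with
$\nu(B_r(y))\le Mr^\beta$ for all $y$ and $r$. If $A$ is a Borel set with
$\nu(A)<\infty$, then
$$\int_AK(x-y)\,d\nu(x)\le C(n,\beta,M)\,\nu(A)^{1-\frac{n-1}\beta}
\qquad\text{for $y\in\rn$.}$$
\end{lemma}

\noindent{\bf Proof}. The integral equals
$(n-1)\int_0^\infty r^{-n}\nu(A\cap B_r(y))\,dr$. Bound $\nu(A\cap B_r(y))$ by
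$Mr^\beta$ for $r<\nu(A)^{1/\beta}$, and by $\nu(A)$ for the other values
of $r$. \qed

\begin{lemma}\label{proj}
If $\psi\ge0$ is a Borel function on $\partial\Omega$ and $x\in\Omega$, then
$$\int_{\sn}\psi(\zeta(x,\vartheta))\,d\hh(\vartheta)
\le2^{n-1}\int_{\partial\Omega}K(x-y)\psi(y)\,d\hh(y).$$
\end{lemma}

\noindent{\bf Proof}. By linearity and monotone convergence, we may take
$\psi=\chi_A$, where $A$ is a Borel subset of $\partial\Omega$ lying in an annulus
$\{R\le|y-x|<2R\}$. The map $\pi(y)=(y-x)/|y-x|$ is $R^{-1}$-Lipschitz on this
annulus, and $\zeta(x,\vartheta)\in A$ implies $\vartheta\in\pi(A)$. So the
left-hand side is at most $\hh(\pi(A))\le R^{1-n}\hh(A)$. It remains to note that
$R^{1-n}\le2^{n-1}K(x-y)$ for $y\in A$. \qed

\noindent{\bf Proof of Theorem \ref{rearrthm}}. Put $\sigma=s^{\frac{n-1}\alpha}$
and $\lambda=g^*(\sigma)$, which is finite since $g$ is bounded. In \eqref{pw},
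use $g\le\lambda+(g-\lambda)_+$ and apply Lemma \ref{proj} to $(g-\lambda)_+$.
This gives, for $x\in\Omega$,
$$|\bu(x)|\le C\bigg[\int_{\rn}K(x-y)f(y)\,dy+\lambda
+\int_{\partial\Omega}K(x-y)(g(y)-\lambda)_+\,d\hh(y)\bigg].$$
We may assume that $|\bu|_\mu^*(s)>0$. Let $0<t<|\bu|^*_\mu(s)$. The set
$A=\{x\in\Omega:|\bu(x)|>t\}$ is bounded, and $s<\mu(A)<\infty$. Average the last
inequality over $A$ with respect to $\mu$. Tonelli's theorem applies also to the
boundary integral, because $\hh(\{g>\lambda\})\le\sigma$. We obtain
\begin{equation}\label{level}
t\le C\bigg[\int_{\rn}fh\,dy+\lambda+\int_{\partial\Omega}(g-\lambda)_+h\,d\hh\bigg],
\end{equation}
where
$$h(y)=\frac1{\mu(A)}\int_AK(x-y)\,d\mu(x).$$

Lemma \ref{mass} with $\nu=\mu$ shows that $h\le C/\sigma$ everywhere. The same
lemma with $\nu=\Ln$ shows that $\int_Dh\,dy\le Cr^{1/n}$ for every Borel set $D$
of Lebesgue measure $r$. If $0\le\tau<h^*_{\Ln}(r)$, such a set $D$ can be chosen
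inside $\{h>\tau\}$, whence $\tau r\le Cr^{1/n}$. Consequently,
$$h^*_{\Ln}(r)\le C\min\big\{\sigma^{-1},\,r^{-\frac{n-1}n}\big\}\qquad\text{for $r>0$.}$$
The two entries of the minimum agree at $r=s^{n/\alpha}$. By the
Hardy--Littlewood inequality, $\int fh\,dy$ is thus bounded by the first two
terms on the right-hand side of \eqref{re}. The rest of \eqref{level} is at most
a constant times
$$\lambda+\frac1\sigma\int_{\partial\Omega}(g-\lambda)_+\,d\hh
=\lambda+\frac1\sigma\int_0^\sigma(g^*(r)-\lambda)\,dr
=\frac1\sigma\int_0^\sigma g^*(r)\,dr,$$
which is the third term. Let $t\to|\bu|_\mu^*(s)$ to conclude. \qed

We now recover \cite[Theorem 3.2]{CM2}. For a rearrangement-invariant Banach
function space $X$ over a measure $\nu$, let $\overline X$ be its representation
space on $(0,\infty)$, so that $\|\phi\|_X=\|\phi_\nu^*\|_{\overline X}$; see
\cite{BS}.

\begin{theorem}\label{red}{\bf [Reduction to one dimension]}
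Let $\Omega\subset\rn$ be open, let $\mu$ satisfy \eqref{measure}, and let
$X(\Omega)$, $Y(\Omega,\mu)$, $Z(\partial\Omega)$ be rearrangement-invariant
spaces. Suppose that, for some $C_0$ and all non-increasing
$\varphi:[0,\infty)\to[0,\infty)$,
\begin{gather*}
\bigg\|s^{-\frac{n-1}\alpha}\int_0^{s^{\frac n\alpha}}\varphi(r)\,dr\bigg\|_{\overline Y}
+\bigg\|\int_{s^{\frac n\alpha}}^\infty r^{-\frac{n-1}n}\varphi(r)\,dr\bigg\|_{\overline Y}
\le C_0\|\varphi\|_{\overline X},\\
\bigg\|s^{-\frac{n-1}\alpha}\int_0^{s^{\frac{n-1}\alpha}}\varphi(r)\,dr\bigg\|_{\overline Y}
\le C_0\|\varphi\|_{\overline Z}.
\end{gather*}
Then \eqref{basic} holds for all $\bu\in E^1X(\Omega)\cap C_b(\overline\Omega)$,
with $C=C(n,\alpha,C_\mu,C_0)$.
\end{theorem}

\noindent{\bf Proof}. The function $f$ belongs to $X(\Omega)$ and vanishes outside
a bounded set, so it is integrable and Theorem \ref{rearrthm} applies. Take the
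$\overline Y$-norm of \eqref{re}. Use the second hypothesis with $\varphi=g^*$,
and the first with $\varphi=\min\{f^*,j\}$. Then let $j\to\infty$, by the Fatou
property of the norm. \qed

\section{A Sobolev type inequality}\label{sob}

For completeness we deduce \cite[Theorem 4.1]{CM2}, the model case of
\eqref{basic}. The argument is the usual proof of Hardy's inequalities by
convolution on the multiplicative group $(0,\infty)$.

\begin{theorem}\label{sobthm}{\bf [Sobolev inequality for $1<p<n$]}
Let $\Omega\subset\rn$ be open, let $\mu$ satisfy \eqref{measure}, and let
$1<p<n$. For all $\bu\in E^{1,p}(\Omega)\cap C_b(\overline\Omega)$,
\begin{equation}\label{sobineq}
\|\bu\|_{L^{\frac{\alpha p}{n-p}}(\Omega,\mu)}\le C\Big(\|\E\bu\|_{L^p(\Omega)}
+\|\bu\|_{L^{\frac{p(n-1)}{n-p}}(\partial\Omega)}\Big),
\end{equation}
with $C=C(n,p,\alpha,C_\mu)$.
\end{theorem}

\noindent{\bf Proof}. Again $f$ is integrable, having bounded support. Let
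$\gamma=\frac{n-p}p$, and define, for $R>0$,
$$U(R)=R^\gamma|\bu|^*_\mu(R^\alpha),\qquad F(R)=R^{\frac np}f^*(R^n),\qquad
G(R)=R^\gamma g^*(R^{n-1}).$$
Take $s=R^\alpha$ in \eqref{re} and multiply by $R^\gamma$. Substitute
$r=(R\tau)^n$ in the first two integrals and $r=(R\tau)^{n-1}$ in the third. The
result is
\begin{equation}\label{conv}
U(R)\le C\int_0^\infty\big(F(R\tau)+G(R\tau)\big)
\min\big\{\tau^{n-\frac np},\tau^{1-\frac np}\big\}\,\frac{d\tau}\tau .
\end{equation}
Write $\|\cdot\|_a$ for the norm of $L^a((0,\infty),d\tau/\tau)$. Since $1<p<n$,
the minimum in \eqref{conv} has finite norm for every $a\in[1,\infty]$. Put
$q=\alpha/\gamma$ and $m=(n-1)/\gamma$, so that $p<m<q$. Young's convolution
inequality gives $\|U\|_q\le C(\|F\|_p+\|G\|_m)$. This is \eqref{sobineq}, because
$$\alpha\|U\|_q^q=\int_\Omega|\bu|^q\,d\mu,\quad
n\|F\|_p^p=\int_\Omega|\E\bu|^p\,dy,\quad
(n-1)\|G\|_m^m=\int_{\partial\Omega}|\bu|^m\,d\hh .$$
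\qed

\begin{remark}
{\rm Inequality \eqref{conv} also gives $\|U\|_a\le C(\|F\|_a+\|G\|_a)$ for every
$a\in[1,\infty]$, which is the Lorentz space inequality of
\cite[Theorem 4.5(i)]{CM2}. The other inequalities in \cite[Section 4]{CM2} are
obtained there from the rearrangement estimate and the reduction principle by
one-dimensional arguments. Those arguments are unaffected, and we do not repeat
them.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ad} D.R. Adams, Traces of potentials arising from translation invariant
operators, \emph{Ann. Scuola Norm. Sup. Pisa} {\bf 25} (1971), 203--217.

\bibitem{AB} A. Arroyo-Rabasa and P. Bonicatto, A Bourgain--Brezis--Mironescu
representation for functions with bounded deformation, \emph{Calc. Var. Partial
Differential Equations} {\bf 62} (2023), Paper No. 33.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of operators},
Academic Press, Boston, 1988.

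\bibitem{BC} D. Breit and A. Cianchi, Symmetric gradient Sobolev spaces endowed
with rearrangement-invariant norms, arXiv:2005.06359.

\bibitem{CM1} A. Cianchi and V.G. Maz'ya, Sobolev inequalities in arbitrary
domains, \emph{Adv. Math.} {\bf 293} (2016), 644--696.

\bibitem{CM2} A. Cianchi and V.G. Maz'ya, Sobolev inequalities for the symmetric
gradient in arbitrary domains, \emph{Nonlinear Anal.} {\bf 194} (2020);
arXiv:1901.09897. Theorem numbers refer to the arXiv version.

\bibitem{CM3} A. Cianchi and V.G. Maz'ya, Friedrichs type inequalities in
arbitrary domains, arXiv:2011.14699.

\bibitem{FS} M. Fuchs and G. Seregin, \emph{Variational methods for problems from
plasticity theory and for generalized Newtonian fluids}, Lecture Notes in Math.
1749, Springer, Berlin, 2000.

\bibitem{KR} A. Kaltenbach and M. R\r{u}\v{z}i\v{c}ka, Variable exponent
Bochner--Lebesgue spaces with symmetric gradient structure, arXiv:2010.05745.

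\bibitem{Ma} V.G. Maz'ya, Classes of domains and imbedding theorems for function
spaces, \emph{Dokl. Akad. Nauk SSSR} {\bf 133} (1960), 527--530.

\bibitem{ON} R. O'Neil, Convolution operators and $L(p,q)$ spaces, \emph{Duke
Math. J.} {\bf 30} (1963), 129--142.

\bibitem{Or} D. Ornstein, A non-inequality for differential operators in the
$L_1$ norm, \emph{Arch. Rational Mech. Anal.} {\bf 11} (1962), 40--49.

\bibitem{Sm} K.T. Smith, Formulas to represent functions by their derivatives,
\emph{Math. Ann.} {\bf 188} (1970), 53--77.

\bibitem{Te} R. Temam, \emph{Mathematical problems in plasticity},
Gauthier-Villars, Paris, 1985.

\end{thebibliography}
\end{document}
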